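\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}{\textnormal{\textsc{Rev}}}
\newcommand{\brev}{\textnormal{\textsc{BRev}}}
\newcommand{\bmrev}{\textnormal{\textsc{BuyManyRev}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\mec}{\mathcal{M}}
\newcommand{\dist}{\mathcal{D}}

\begin{document}
\title{A Short Proof of Revenue Continuity for Buy-many Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers $n$ items to one buyer, who may return to the mechanism as often
as she likes. Chawla, Teng and Tzamos proved that perturbing the buyer's values
by factors of $1\pm\e$ costs such a seller at most an
$O(\e^{1/6}n^{1/2}\log^{1/6}n)$ fraction of the optimal revenue.

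We give a short, self-contained proof of this theorem, for arbitrary
distributions over monotone valuations. Besides the usual price discount, it
consists of one union bound and one integral. It also improves the fraction to
$3\sqrt{n\e\ln(2n/\e)}$.

The same argument gives their second theorem, that finite menus achieve a $1-\e$
fraction of the optimal revenue, and it does so with smaller menus.
\end{abstract}

\section{Introduction}

Optimal mechanisms for selling several items are fragile. With two items and one
additive buyer, the optimal revenue can be infinite while every finite menu earns
a finite amount~\cite{HN19}. An arbitrarily small relative change in the values
can also bring the optimal revenue down from infinite to
finite~\cite{PSW19,CTT20}.

These examples need the seller to limit the buyer to a single purchase. In a
\emph{buy-many} mechanism there is no such limit. Item pricing is then within a
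factor $O(\log n)$ of optimal, as shown by Briest et al.~\cite{BCKW15} for
unit-demand buyers and by Chawla, Teng and Tzamos~\cite{CTT19} in general. The
latter authors went on to prove that the optimal buy-many revenue is continuous
in the values and can be approximated by finite menus~\cite{CTT20}. We derive
both results from one elementary bound on what a buyer pays.

\paragraph{Revenue Continuity.}
Theorem~3.3 of \cite{CTT20} says that multiplying each value by a factor in
$[1-\e,1+\e]$ loses at most an $O(\e^{1/6}n^{1/2}\log^{1/6}n)$ fraction of the
optimal buy-many revenue. Its proof, the only one we know of, discounts all
prices and then shows that buyers whose value far exceeds their payment supply
little revenue.\footnote{Cai and Daskalakis~\cite{CD11} follow a similar plan to
discretize values in unit-demand item pricing.} The work lies in the second step.
It invokes the $O(\log n)$-approximation of \cite{CTT19} by a randomly scaled
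item pricing. It then sorts the buyers into $2n$ classes, using the most
expensive item they ever buy under that pricing and a threshold on its price, and
designs an auxiliary mechanism for each class.

We keep the discount and replace the second step. Let $q_i$ be the least expected
cost of obtaining item $i$, and let $V$ be the buyer's value for the grand
bundle. We observe that
\begin{quote}
\emph{no buyer pays more than twice the total cost of the items with
$q_i\le 2nV$.}
\end{quote}
The payment is thus bounded by a step function of the single number $V$, with at
most $n$ steps, and one integral over $V$ finishes the proof. There is no
approximation theorem to invoke and no classification of buyers. The resulting
loss, $3\sqrt{n\e\ln(2n/\e)}$, vanishes for $\e=o(1/(n\log n))$, whereas the
earlier bound needs $\e=o(1/(n^3\log n))$.

The other ingredients are known. The costs $q_i$ and the strategy of repeating a
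lottery until it delivers an item come from \cite{BCKW15,CTT19}, and the integral
is the usual calculation for the equal-revenue distribution. The discount goes
back to Balcan et al.~\cite{BBHM08}, who attribute it to Nisan. We use it in a
pointwise form like that of Hart and Nisan~\cite[Lemma~1]{HN25}, who give a short
proof that revenue is continuous in the Wasserstein distance. Their theorem
covers buy-many mechanisms but does not give multiplicative continuity: a
multiplicative perturbation can move a distribution by a distance of order
$\e\,\E[V]$, which may be infinite even when the revenue is finite.

\paragraph{Menu Size Complexity.}
Theorems~4.2 and~4.7 of \cite{CTT20} obtain a $1-\e$ fraction of the optimal
buy-many revenue from $O((16d)^{6d}\e^{-12d})$ menu entries, where $d=n$ for a
unit-demand buyer and $d=2^n$ in general. The argument there is separate from the
one for continuity. It first eliminates lotteries with small probabilities and
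then discretizes the rest. With our payment bound it suffices to round once and
discount, as one does for bounded values (see, e.g., \cite{HN19}). This gives
$(80n\e^{-2}\ln(33n/\e))^{d}$ entries. We do not revisit the lower bounds of
\cite{CTT20}.

\section{Preliminaries}

We use the model of \cite{CTT20}. A valuation is a monotone function
$v:2^{[n]}\to[0,\infty)$, and the buyer's valuation is drawn from an arbitrary
distribution $\dist$. We always write $V=v([n])$. An \emph{allocation} $x$ is a
distribution over subsets of $[n]$. Its value is $v\cdot x=\E_{S\sim x}[v(S)]$,
and $x_i=\Pr_{S\sim x}[i\in S]$ is the probability that it delivers item $i$. We
say that $x$ \emph{dominates} $y$ if $S\sim x$ and $S'\sim y$ can be coupled so
that $S\supseteq S'$. An \emph{option} $(x,p)$ is an allocation with a price
$p\ge0$, and gives utility $v\cdot x-p$. A \emph{menu} is a set of options that
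includes $(\emptyset,0)$.

\paragraph{The Buy-many Model.}
In the buy-many mechanism \emph{generated} by a menu, the buyer purchases options
one after another, seeing each outcome before deciding how to continue. She keeps
the union of the sets drawn and pays for every purchase. Listing the final
allocation and expected price of every such adaptive strategy gives an equivalent
menu $\mec$ that satisfies the \emph{buy-many constraint}: the final allocation
of any adaptive strategy is dominated by a single option that costs no more than
the strategy's expected price. We represent buy-many mechanisms by such menus,
and take them to be closed sets so that best options exist.\footnote{The
existence of best options is assumed throughout \cite{CTT20}. Closing a menu
changes no buyer's utility. It also preserves the constraint, because a strategy
can be truncated and each of its purchases approximated from the original menu.}
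Ties may be broken in any measurable way.

We need two immediate consequences of the definition. First, the constraint is
preserved when all prices are multiplied by the same positive number. Second,
\begin{equation}\tag{BM}\label{eq:bm}
\text{a buyer's best option gives her at least the utility of any adaptive strategy.}
\end{equation}
This includes randomized strategies, which are averages of deterministic ones.

\paragraph{Revenue.}
Let $\rev_\dist(\mec)$ be the expected payment in $\mec$, and let $\bmrev(\dist)$
be its supremum over buy-many mechanisms. Posting a price for the grand bundle is
one such mechanism, so
\begin{equation}\label{eq:brev}
\brev(\dist):=\sup_{t>0}\,t\Pr[V\ge t]\le\bmrev(\dist).
\end{equation}

\paragraph{Unit-demand Buyers.}
A valuation is \emph{unit-demand} if every nonempty set is worth as much as its
most valuable item. This case is singled out only in Section~\ref{sec:menu}.

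\section{Revenue Continuity}

This section proves the continuity theorem, for the perturbations introduced in
\cite{CTT20}.

\begin{definition}
A distribution $\dist'$ is a {\bf $(1\pm\e)$-multiplicative perturbation} of
$\dist$ if $v\sim\dist$ and $v'\sim\dist'$ can be coupled so that
$|v'(S)-v(S)|\le\e\,v(S)$ for all $S\subseteq[n]$.
\end{definition}

\begin{theorem}\label{thm:cont}
For every $\e\in(0,1)$, every distribution $\dist$ over monotone valuations, and
every $(1\pm\e)$-multiplicative perturbation $\dist'$ of $\dist$,
\[
\bmrev(\dist')\ge\Bigl(1-3\sqrt{n\e\ln(2n/\e)}\Bigr)\bmrev(\dist).
\]
\end{theorem}

The idea is that, after a small discount, a perturbed buyer can only move to an
option whose original price is lower by at most a small multiple $\eta V$ of her
value. This alone is not enough, since $\E[V]$ may be infinite. But the drop is
also at most her original payment $p$, so it suffices to bound
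$\E[\min(p,\eta V)]$.

Fix a buy-many menu $\mec$. Let $(x,p)$ denote the option chosen by a buyer with
valuation $v$, and set
\[
q_i=\inf\{\,r/z_i:\ (z,r)\in\mec,\ z_i>0\,\}\in[0,\infty].
\]
The numbers $q_i$ depend only on the menu.

\begin{lemma}\label{lem:pay}
For every valuation $v$, we have $p\le 2\sum_{i\in T}q_i$, where
$T=\{i:q_i\le 2nV\}$.
\end{lemma}

\begin{proof}
Buying $(z,r)$ repeatedly until item $i$ appears costs $r/z_i$ in expectation.
The buyer can do this for each $i\in T$, with $r/z_i$ arbitrarily close to $q_i$.
By \eqref{eq:bm} and monotonicity,
\[
v\cdot x-p\ \ge\ v(T)-\sum_{i\in T}q_i .
\]
For $i\notin T$ we have $x_i\le p/q_i$, and hence $Vx_i\le p/(2n)$. A subset of
$T$ is worth at most $v(T)$ and any other set is worth at most $V$, so a union
bound gives
\[
v\cdot x\ \le\ v(T)+V\sum_{i\notin T}x_i\ \le\ v(T)+\frac p2 .
\]
Together the two displays give $p/2\le\sum_{i\in T}q_i$.
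\end{proof}

\begin{lemma}\label{lem:int}
For every $\eta\in(0,1]$,
\[
\E_{v\sim\dist}[\min(p,\eta V)]\le \eta n\ln(4en/\eta)\cdot\brev(\dist).
\]
\end{lemma}

\begin{proof}
The map $s\mapsto\min(s,\eta V)$ is nondecreasing and subadditive on
$[0,\infty)$, so Lemma~\ref{lem:pay} gives
\[
\min(p,\eta V)\le\sum_{i=1}^n\min(2q_i,\eta V)\cdot\mathbf 1[q_i\le 2nV].
\]
Terms with $q_i\in\{0,\infty\}$ vanish. Any other term equals
$\eta\min(b,V)\cdot\mathbf 1[V\ge a]$, where $a=q_i/(2n)$ and $b=2q_i/\eta>a$.
Since $\Pr[V\ge t]\le\brev(\dist)/t$, its expectation is
\[
\eta\Bigl(a\Pr[V\ge a]+\int_a^b\Pr[V\ge t]\,dt\Bigr)
\le\eta\Bigl(1+\ln\frac ba\Bigr)\brev(\dist)
=\eta\ln(4en/\eta)\cdot\brev(\dist).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $L=\ln(2n/\e)$, $\delta=\sqrt{n\e L}$ and $\eta=2\e/\delta$. We may assume
$\delta<1/3$, as the claim is otherwise trivial. We may also assume
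$\brev(\dist)<\infty$, as otherwise
$\bmrev(\dist')\ge\brev(\dist')\ge(1-\e)\brev(\dist)=\infty$.

Take any buy-many menu $\mec$, and multiply its prices by $1-\delta$ to obtain a
buy-many menu $\mec'$. For coupled valuations $v$ and $v'$, let $v$ choose
$(x,p)$ from $\mec$ and let $v'$ choose $(x',(1-\delta)p')$ from $\mec'$. Then
\[
v\cdot x-p\ge v\cdot x'-p'
\qquad\text{and}\qquad
v'\cdot x'-(1-\delta)p'\ge v'\cdot x-(1-\delta)p .
\]
Adding these gives $\delta(p-p')\le(v-v')\cdot(x-x')\le2\e V$. Since $p'\ge0$,
\begin{equation}\label{eq:drop}
p-p'\le\min(p,\eta V).
\end{equation}
From $\delta<1/3$ and $L>\ln 2$ we get $6\e<\eta=2\delta/(nL)<1$, and so
$\ln(4en/\eta)\le L$. By Lemma~\ref{lem:int}, the right side of \eqref{eq:drop}
has expectation at most $\eta nL\,\brev(\dist)=2\delta\,\brev(\dist)$. Therefore
\[
\bmrev(\dist')\ge(1-\delta)\,\E[p']
\ge(1-\delta)\bigl(\rev_\dist(\mec)-2\delta\,\brev(\dist)\bigr).
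\]
Now take the supremum over $\mec$, and use \eqref{eq:brev} and
$(1-\delta)(1-2\delta)\ge1-3\delta$.
\end{proof}

Theorem~\ref{thm:cont} implies Theorem~3.3 of \cite{CTT20}, even without the
logarithmic factor. If $n^3\e<1$, then
$\ln(2n/\e)\le\ln2+2\ln(\e^{-2/3})\le2\e^{-2/3}$, so the fraction lost is at most
$5\e^{1/6}n^{1/2}$. If $n^3\e\ge1$, this quantity exceeds $1$ and the same bound
holds trivially.

The range of $\e$ in which our loss vanishes is best possible up to a factor of
$\log n$. Indeed, whenever $\e n>1$, Theorem~3.5 of \cite{CTT20} gives a
unit-demand distribution whose buy-many revenue is at least $n$ before the
perturbation and at most $2/\e$ after it. So $\e=4/n$ can halve the revenue.

\section{Menu-size complexity}\label{sec:menu}

The proof above used only that the value of each set changes by at most $\e V$.
Rounding the probabilities in a lottery causes an error of the same form, so
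Lemma~\ref{lem:int} also bounds the menu size.

\begin{theorem}\label{thm:menu}
Let $\e\in(0,1)$ and $\bmrev(\dist)<\infty$.\footnote{This condition is implicit
in \cite{CTT20}. It is necessary, since payments in any one buy-many mechanism
are bounded, by Lemma~\ref{lem:pay}.} Let $d=n$ if $\dist$ is supported on
unit-demand valuations, and $d=2^n$ otherwise. Some menu with at most
$\bigl(80n\e^{-2}\ln(33n/\e)\bigr)^d$ options generates a buy-many mechanism
$\mec'$ with $\rev_\dist(\mec')\ge(1-\e)\bmrev(\dist)$.
\end{theorem}

\begin{proof}
We round a nearly optimal menu to a grid, discount it, and check that
\eqref{eq:drop} still holds. Set
\[
\delta=\frac{\e}{3},\qquad K=\frac{4en}{\delta},\qquad
\eta=\frac{\delta}{3n\ln K},\qquad m=\Bigl\lceil\frac1{\delta\eta}\Bigr\rceil .
\]
Then $4en/\eta=K\cdot3n\cdot\ln K\le K^3$, so $\eta n\ln(4en/\eta)\le\delta$.

Let $\mathcal F$ be the family of singletons in the unit-demand case, and of all
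nonempty sets otherwise, so that $|\mathcal F|\le d$. A \emph{grid allocation} is
a distribution on $\mathcal F\cup\{\emptyset\}$ whose probabilities are multiples
of $1/(md)$. Since $m+1\le28n\e^{-2}\ln K$ and $K\le33n/\e$, the number of grid
allocations is at most
\[
\binom{md+d}{d}\le\bigl(e(m+1)\bigr)^d\le\bigl(80n\e^{-2}\ln(33n/\e)\bigr)^d .
\]
Choose a buy-many menu $\mec$ with $\rev_\dist(\mec)\ge(1-\delta)\bmrev(\dist)$.
For each grid allocation $y$ that is dominated by some option of $\mec$, let
$c(y)$ be the least price of such an option; it is attained because $\mec$ is
closed. Let $\mec'$ be generated by the options $(y,(1-\delta)c(y))$.

Fix a buyer $v$ who chooses $(x,p)$ in $\mec$. Suppose her optimal strategy in
$\mec'$ has final allocation $x'$ and expected price $(1-\delta)p'$. She can
imitate this strategy in $\mec$ at expected price $p'$: in place of each $y$, she
buys the dominating option of price $c(y)$ and discards items according to the
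coupling. By \eqref{eq:bm},
\begin{equation}\label{eq:m1}
v\cdot x-p\ge v\cdot x'-p'.
\end{equation}

Next we round $x$. In the unit-demand case, first replace each nonempty set by
this buyer's favorite item in it, which loses no value. Then round the
probability of each set in $\mathcal F$ down to a multiple of $1/(md)$, and move
the excess, at most $1/m$ in total, to $\emptyset$. The result is a grid
allocation $y$ dominated by $x$, so $c(y)\le p$. Its value is at least
$v\cdot x-V/m\ge v\cdot x-\delta\eta V$. Buying $y$ once is a strategy in
$\mec'$, so
\begin{equation}\label{eq:m2}
v\cdot x'-(1-\delta)p'\ge v\cdot x-\delta\eta V-(1-\delta)p .
\end{equation}

Adding \eqref{eq:m1} and \eqref{eq:m2} gives $p-p'\le\eta V$, and hence
\eqref{eq:drop}. By Lemma~\ref{lem:int} and \eqref{eq:brev},
\begin{align*}
\rev_\dist(\mec')=(1-\delta)\,\E[p']
&\ge(1-\delta)\bigl(\rev_\dist(\mec)-\delta\,\brev(\dist)\bigr)\\
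&\ge(1-\delta)(1-2\delta)\bmrev(\dist)\ge(1-\e)\bmrev(\dist).\qedhere
\end{align*}
\end{proof}

Since $80n\e^{-2}\ln(33n/\e)\le2640\,n^2\e^{-3}\le(16d)^6\e^{-12}$,
Theorem~\ref{thm:menu} implies Theorems~4.2 and~4.7 of \cite{CTT20}.

\end{document}
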